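\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\SDer}{\operatorname{Der}_{\mathrm{sym}}}
\newcommand{\SP}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Deformations of Courant Algebroids via a Universal Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

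\begin{abstract}
Keller and Waldmann proved that the deformations of an algebraic Courant
algebroid are controlled by a graded Poisson algebra of cochains or,
equivalently, by the Rothstein algebra. We give a short proof in the same
generality. One universal property of the cochains produces their product,
their bracket and the symbol calculus, and reduces every Poisson identity to
the case where it takes values in the base algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

Over a smooth manifold, Courant algebroid structures are the cubic solutions
of $\{\Theta,\Theta\}=0$ in a graded Poisson algebra of degree $-2$, see
\cite{Roy02}. Keller and Waldmann \cite{KW} extended this description to a
finitely generated projective module $\E$ with a full, strongly
non-degenerate inner product over an arbitrary commutative algebra $\A$ in
characteristic zero. Their main result consists of the following statements,
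where the numbers refer to the August 2011 version of \cite{KW}.
\begin{enumerate}
\item A space $\C^\bullet(\E)$ of multilinear cochains is a graded Poisson
  algebra of degree $-2$. The Courant structures are its elements $m$ of
  degree three with $[m,m]=0$ (Theorem 3.17, Remark 3.18).
\item A metric connection gives a Poisson bracket of Rothstein type
  \cite{Rot} on a simpler algebra $\Ro^\bullet(\E)$, together with a Poisson
  isomorphism onto a subalgebra $\hat\C^\bullet(\E)$ of $\C^\bullet(\E)$. This
  subalgebra contains all cochains of degree at most three, and all cochains
  if the symmetric multiderivations of $\A$ are generated by derivations
  (Theorem 4.7, Corollary 5.4, Lemma 5.6, Proposition 5.10).
\item The formal deformations of a Courant structure are controlled by
  $\hat\C^\bullet(\E)$, and hence by $\Ro^\bullet(\E)$ (Theorem 5.7).
\end{enumerate}

For singular $\A$ the cochains need not be generated in low degrees, so their
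bracket cannot simply be prescribed on generators. In \cite{KW} both
operations are defined recursively. Separate inductions show that they
preserve cochains and satisfy the Jacobi, associativity and Leibniz laws, and
the Rothstein bracket is constructed independently from the Bianchi identity.
Hayami \cite{Hay} follows the same route in higher degrees. Roytenberg
\cite{Roy09} obtains the product by convolution and gives the bracket by
explicit formulas; a verification of such formulas by sums over shuffles, in
a related setting, is carried out in \cite{CL}. In the smooth case Cueca and
Mehta \cite{CM} identify the cochains with the functions on a graded
manifold, using the generation result of \cite{KW}.

We prove all three statements from one observation. Suppose that $\E$ and
$\A$ act on a graded module by operators satisfying the relations of
contractions. Then a linear map from one of its homogeneous components to
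$\A$ extends uniquely to an equivariant map into $\C^\bullet(\E)$, provided
that two conditions hold in the next two degrees. The product, the bracket
and the symbol calculus are three instances of this extension. For the
bracket, the only substantial point to check is that the commutator of two
derivations is a derivation. The Jacobi identity then requires no
computation: it suffices to test it on three cochains whose degrees add up to
four, one of these has degree at most one, and for such a cochain the identity
is equivariance. The Rothstein bracket is inherited from the cochains. We need
no formulas for the operations on general cochains and no Bianchi identity.

Several ingredients are taken from earlier work. Equivariance is the
recursion rule of \cite{KW}, and testing identities by contraction is the
mechanism of the inductions there. The Heisenberg Lie superalgebra behind the
contractions, and the resulting description of the product, are due to
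Roytenberg \cite[Section 3]{Roy09}. Cochains given by iterated brackets occur
in \cite{KW,Roy09,CM}, and the use of leading symbols in
Lemma~\ref{lem:symbol} is close to \cite[Section 5]{KW}. The universal
property itself is a variant of Frobenius reciprocity for coinduced modules,
see \cite{Bla}. Our contribution is to formulate it with conditions in only
two degrees, and to use it to construct the bracket and the symbol calculus.
No result of these papers is assumed.

Section~\ref{sec:contr} contains the definitions and the universal property.
The first statement is proved in Section~\ref{sec:poisson}.
Section~\ref{sec:roth} introduces the Rothstein algebra, and
Section~\ref{sec:symbol} proves the second and third statements.
Section~\ref{sec:star} is a supplement: it shows that the Rothstein algebra
has a star product without using the Fedosov construction of \cite{KW}.

\section{Courant Algebroids and Contractions}
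\label{sec:contr}

Throughout, $\R\supseteq\mathbb{Q}$ is a commutative ring, $\A$ a commutative
unital $\R$-algebra, and $\E$ a finitely generated projective $\A$-module
with a symmetric $\A$-bilinear form $\SP{\cdot,\cdot}$. The form is assumed
to be \emph{strongly non-degenerate}, meaning that it identifies $\E$ with
its dual, and \emph{full}, meaning that every element of $\A$ is a finite sum
of elements $\SP{x,y}$. The letters $a,b$ denote elements of $\A$ and $x,y,z$
elements of $\E$. Linearity and unadorned tensor products refer to $\R$.

\begin{definition}[Cochains]
Put $\C^0=\A$ and $\C^r=0$ for $r<0$. For $r\ge1$, let $\C^r=\C^r(\E)$
consist of the multilinear maps $C:\E^r\to\A$ that are $\A$-linear in the last
argument and, if $r\ge2$, admit a multilinear map
$\sigma_C:\E^{r-2}\to\Der(\A)$, the symbol, with
\begin{equation}\label{eq:cochain}
C(\ldots,x_i,x_{i+1},\ldots)+C(\ldots,x_{i+1},x_i,\ldots)
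=\sigma_C(x_1,\ldots,x_{i-1},x_{i+2},\ldots,x_r)\SP{x_i,x_{i+1}}
\end{equation}
for $1\le i<r$. We write $\C=\C^\bullet(\E)=\bigoplus_r\C^r$.
\end{definition}

The symbol is unique by fullness. As in \cite{KW}, we also regard $C$ as a
map $\E^{r-1}\to\E$ through
$C(x_1,\ldots,x_r)=\SP{C(x_1,\ldots,x_{r-1}),x_r}$. Thus $\C^1=\E$, and $\C^2$
consists of the maps $D:\E\to\E$ with $\SP{Dx,y}+\SP{x,Dy}=\sigma_D\SP{x,y}$
for a derivation $\sigma_D$.

\begin{definition}[Courant structure]
A Courant structure is a bilinear map $m:\E\times\E\to\E$ with an anchor
$\sigma:\E\to\Der(\A)$ such that
\begin{gather}
\sigma(x)\SP{y,z}=\SP{m(x,y),z}+\SP{y,m(x,z)}=\SP{x,m(y,z)+m(z,y)},
\label{eq:anchor}\\
m(x,m(y,z))=m(m(x,y),z)+m(y,m(x,z)).\label{eq:loday}
\end{gather}
\end{definition}

Condition \eqref{eq:anchor} says exactly that $m\in\C^3$ with symbol $\sigma$.

\begin{definition}[Contraction module]
A contraction module is a $\mathbb{Z}$-graded $\R$-module $M$ with bilinear
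maps $M^r\times\E\to M^{r-1}$ and $M^r\times\A\to M^{r-2}$, written as right
actions, such that
\begin{equation}\label{eq:contr}
\mu\cdot x\cdot y+\mu\cdot y\cdot x=\mu\cdot\SP{x,y},\qquad
\mu\cdot a\cdot x=\mu\cdot x\cdot a
\end{equation}
for all $\mu\in M$. A linear map of even degree between contraction modules
is equivariant if it commutes with the action of $\E$.
\end{definition}

By fullness, the action of $\A$ is expressed through that of $\E$. Hence
equivariant maps commute with it too, and the elements of $\A$ act by
commuting operators. In other words, $M$ is a right module over the Lie
superalgebra $\A\oplus\E$ with central even part $\A$ and $[x,y]=\SP{x,y}$.
As for any Lie superalgebra, a tensor product of modules is a module under
\begin{equation}\label{eq:tensor}
(\mu\otimes\nu)\cdot u=\mu\otimes(\nu\cdot u)+(-1)^{|\nu||u|}(\mu\cdot u)\otimes\nu,
\qquad u\in\A\text{ or }u\in\E,
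\end{equation}
where $|a|=0$ and $|x|=1$. Tensor products of equivariant maps are
equivariant, and so is the flip
$\mu\otimes\nu\mapsto(-1)^{|\mu||\nu|}\nu\otimes\mu$.

The cochains form a contraction module under
\[
(C\cdot x)(x_2,\ldots,x_r)=C(x,x_2,\ldots,x_r),\qquad
(C\cdot a)(x_3,\ldots,x_r)=\sigma_C(x_3,\ldots,x_r)a,
\]
with terms of negative degree understood to be zero. Indeed, $C\cdot x$ is a
cochain with symbol $\sigma_C(x,\ldots)$, and this gives the second relation
in \eqref{eq:contr}. The first is \eqref{eq:cochain} for $i=1$, and by
fullness it shows that $C\cdot a$ is a cochain. Note that $a\mapsto C\cdot a$
is a derivation.

\begin{lemma}[Universal property]\label{lem:univ}
Let $M$ be a contraction module and $d$ an even integer.
\begin{enumerate}
\item[(i)] An equivariant map $f:M\to\C$ of degree $-d$ is determined by its
  restriction $M^d\to\A$.
\item[(ii)] A linear map $\eps:M^d\to\A$ is such a restriction if and only if
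  \begin{align}
  x&\mapsto\eps(\mu\cdot x)\ \text{ is $\A$-linear for every }\mu\in M^{d+1},
  \label{eq:U1}\\
  a&\mapsto\eps(\mu\cdot a)\ \text{ is a derivation for every }\mu\in M^{d+2}.
  \label{eq:U2}
  \end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ extends $\eps$, then $f=0$ in degrees below $d$, and equivariance
forces
\begin{equation}\label{eq:ext}
f(\mu)(x_1,\ldots,x_r)=\eps(\mu\cdot x_1\cdots x_r),\qquad\mu\in M^{d+r}.
\end{equation}
This proves (i). The conditions in (ii) are necessary, since the two maps are
$x\mapsto f(\mu)\cdot x$ and $a\mapsto f(\mu)\cdot a$. Conversely, assume them
and define $f$ by \eqref{eq:ext}. Then $f(\mu)$ is $\A$-linear in $x_r$ by
\eqref{eq:U1}. By \eqref{eq:contr}, symmetrizing in $x_i,x_{i+1}$ replaces
these two factors by $\SP{x_i,x_{i+1}}$, which can be moved to the end. So
\eqref{eq:cochain} holds with the symbol
$a\mapsto\eps(\mu\cdot y_1\cdots y_{r-2}\cdot a)$, which is a derivation by
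\eqref{eq:U2}. Finally, $f(\mu\cdot x)=f(\mu)\cdot x$ by construction.
\end{proof}

\section{The Poisson Algebra of Cochains}
\label{sec:poisson}

We apply the lemma twice to $\C\otimes\C$, with $d=0$ and with $d=2$.

\begin{proposition}[Product]\label{prop:product}
There is a unique equivariant map $\wedge:\C\otimes\C\to\C$ of degree $0$ with
$a\wedge b=ab$. It satisfies $a\wedge C=aC$.
\end{proposition}

\begin{proof}
Take $\eps(a\otimes b)=ab$. Contraction with $x$ followed by $\eps$ sends both
$a\otimes y$ and $y\otimes a$ to $a\SP{y,x}$, which gives \eqref{eq:U1}. For
$D\in\C^2$, contraction with $b$ followed by $\eps$ sends both $a\otimes D$
and $D\otimes a$ to $a\sigma_D(b)$, and it sends $x\otimes y$ to $0$. This
gives \eqref{eq:U2}. The maps $C\mapsto a\wedge C$ and $C\mapsto aC$ are
equivariant and agree on $\A$, so they are equal.
\end{proof}

\begin{proposition}[Bracket]\label{prop:bracket}
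There is a unique equivariant map $[\cdot,\cdot]:\C\otimes\C\to\C$ of degree
$-2$ such that
\begin{equation}\label{eq:low}
[C,u]=C\cdot u,\qquad [u,C]=-(-1)^{|u||C|}\,C\cdot u
\qquad\text{for }u\in\A\text{ or }u\in\E.
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be the sum of the spaces $\C^r\otimes\C^s$ with $r\le1$ or $s\le1$; it
is stable under contractions. The formulas \eqref{eq:low} define a map
$\beta:N\to\C$, because for $r,s\le1$ both give $\SP{x,y}$ on $x\otimes y$ and
zero otherwise. The relations \eqref{eq:contr} can be written as
\[
C\cdot u\cdot x=C\cdot(u\cdot x)+(-1)^{|u|}\,C\cdot x\cdot u ,
\]
that is, $\beta(C\otimes u)\cdot x=\beta((C\otimes u)\cdot x)$. Applying the
flip gives the same for $u\otimes C$. So $\beta$ is equivariant.

Now $N$ contains every summand of $\C\otimes\C$ of degree at most four except
$\C^2\otimes\C^2$. Let $\eps$ be the restriction of $\beta$ to degree two.
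Conditions \eqref{eq:U1} and \eqref{eq:U2} hold on $N$, since $\eps$ has an
equivariant extension there. For $D,D'\in\C^2$ we have
\[
\eps\bigl((D\otimes D')\cdot a\bigr)
=\beta(D\otimes\sigma_{D'}a)+\beta(\sigma_Da\otimes D')
=\sigma_D\sigma_{D'}a-\sigma_{D'}\sigma_Da,
\]
which is a derivation in $a$. By Lemma~\ref{lem:univ}, $\eps$ extends uniquely
to $\C\otimes\C$, and the extension equals $\beta$ on $N$.
\end{proof}

By \eqref{eq:tensor}, equivariance of the two operations reads
\begin{align}
(C_1\wedge C_2)\cdot u&=C_1\wedge(C_2\cdot u)+(-1)^{|C_2||u|}(C_1\cdot u)\wedge C_2,
\label{eq:rec1}\\
[C_1,C_2]\cdot u&=[C_1,C_2\cdot u]+(-1)^{|C_2||u|}[C_1\cdot u,C_2].
\label{eq:rec2}
\end{align}
For $u\in\E$ these are the defining recursions of
\cite[Propositions 3.12 and 3.14]{KW}, and the initial values are the same.
So our operations are the ones considered there.

\begin{theorem}\label{thm:poisson}
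With $\wedge$ and $[\cdot,\cdot]$, the cochains form a graded Poisson algebra
of degree $-2$.
\end{theorem}

\begin{proof}
For cochains $C_1,C_2,C_3$ of degrees $r,s,t$, we must show that $\wedge$ is
associative and graded commutative, and that
\begin{align}
[C_1,C_2]&=-(-1)^{rs}[C_2,C_1],\label{eq:skew}\\
[C_1\wedge C_2,C_3]&=C_1\wedge[C_2,C_3]+(-1)^{st}[C_1,C_3]\wedge C_2,
\label{eq:leib}\\
[[C_1,C_2],C_3]&=[C_1,[C_2,C_3]]+(-1)^{st}[[C_1,C_3],C_2].\label{eq:jac}
\end{align}
Each side of each identity is built from $\wedge$, $[\cdot,\cdot]$ and flips,
so it is an equivariant map from a tensor power of $\C$ to $\C$. By
Lemma~\ref{lem:univ}(i), we may assume that its value lies in $\A$.

Associativity and commutativity are then those of $\A$. In \eqref{eq:skew} we
have $r+s=2$, and \eqref{eq:low} applies. For $t\le1$, the identities
\eqref{eq:leib} and \eqref{eq:jac} are \eqref{eq:rec1} and \eqref{eq:rec2}.
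In \eqref{eq:leib} we have $r+s+t=2$, so only $(r,s,t)=(0,0,2)$ remains; there
the identity says that $\sigma_{C_3}$ is a derivation. In \eqref{eq:jac} we
have $r+s+t=4$, so one degree is at most one. By \eqref{eq:skew}, permuting
the arguments turns the Jacobi identity into an equivalent one, and we may
assume $t\le1$.
\end{proof}

\begin{proposition}\label{prop:MC}
For $D,D'\in\C^2$ and $m\in\C^3$ we have $[D,D']=DD'-D'D$ and
\begin{align}
[m,D](x,y)&=m(Dx,y)+m(x,Dy)-Dm(x,y),\label{eq:mD}\\
\tfrac12[m,m](x,y,z)&=m(m(x,y),z)+m(y,m(x,z))-m(x,m(y,z)).\label{eq:mm}
\end{align}
Hence $m$ is a Courant structure if and only if $[m,m]=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:rec2}, $[D,D']\cdot x=[D,D'x]+[Dx,D']=DD'x-D'Dx$. Next,
$[m,D]\cdot x=m\cdot(Dx)+[m\cdot x,D]$, which is \eqref{eq:mD}. Finally,
$[m,m]\cdot x=2[m,m\cdot x]$, so \eqref{eq:mm} is \eqref{eq:mD} for
$D=m\cdot x$.
\end{proof}

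\section{The Rothstein Algebra as a Contraction Module}
\label{sec:roth}

We write $X,Y$ for derivations of $\A$. A \emph{metric connection} is an
$\A$-linear map $X\mapsto\nabla_X$ from $\Der(\A)$ to $\C^2$ with
$\sigma_{\nabla_X}=X$. This is the usual notion, since
$D(ax)=aDx+\sigma_D(a)x$ for all $D\in\C^2$, as one sees by comparing
$\sigma_D\SP{ax,y}$ with $\sigma_D\SP{x,y}$. Choose finitely many
$e_i,e^i\in\E$ with $x=\sum_i\SP{x,e^i}e_i$ for all $x$. Differentiating
$\SP{x,y}=\sum_i\SP{x,e^i}\SP{e_i,y}$ shows that
\[
\nabla_Xx=\tfrac12\sum_i\bigl(X(\SP{x,e^i})\,e_i+X(\SP{x,e_i})\,e^i\bigr)
\]
is a metric connection. From now on $\nabla$ is an arbitrary one.

For an $\A$-module $F$, let $\SDer^p(\A,F)$ be the module of symmetric
multilinear maps $\A^p\to F$ that are derivations in each argument, and put
$\SDer^p(\A)=\SDer^p(\A,\A)$. If $F$ is finitely generated and projective,
then
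\begin{equation}\label{eq:coeff}
\SDer^p(\A,F)=\SDer^p(\A)\otimes_\A F,
\end{equation}
as this holds for $F=\A^n$ and passes to direct summands. The space
$\SDer^\bullet(\A)$ is a commutative algebra under the shuffle product $\vee$,
for which
$(X_1\vee\cdots\vee X_p)(a_1,\ldots,a_p)=\sum_{\pi}\prod_jX_j(a_{\pi(j)})$,
summed over all permutations. Let $\Sy^\bullet$ be the subalgebra generated by
$\A$ and $\Der(\A)$.

\begin{definition}[Rothstein algebra]
The Rothstein algebra is the graded commutative algebra
$\Ro=\Ro^\bullet(\E)=\Sy^\bullet\otimes_\A\Lambda^\bullet_\A\E$, in which
$\Sy^p\otimes_\A\Lambda^k_\A\E$ has degree $2p+k$. Its product is denoted by
$\wedge$.
\end{definition}

Since $\Lambda^k_\A\E$ is finitely generated and projective,
\eqref{eq:coeff} lets us regard $\Sy^p\otimes_\A\Lambda^k_\A\E$ as a submodule
of $\SDer^p(\A,\Lambda^k_\A\E)$.

\begin{remark}\label{rem:smooth}
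Always $\Sy^p=\SDer^p(\A)$ for $p\le1$. If $\Der(\A)$ is finitely generated
and projective, repeated use of \eqref{eq:coeff} with $p=1$ identifies the
$p$-fold multiderivations with the $p$-th tensor power of $\Der(\A)$ over
$\A$. As $\mathbb{Q}\subseteq\R$, it follows that $\Sy^p=\SDer^p(\A)$ is the
$p$-th symmetric power of $\Der(\A)$ for every $p$. This covers smooth
manifolds.
\end{remark}

\begin{lemma}\label{lem:roth}
The algebra $\Ro$ is a contraction module with equivariant product and
\[
y\cdot x=\SP{y,x},\qquad X\cdot x=-\nabla_Xx,\qquad X\cdot a=-X(a).
\]
For $\phi\in\Sy^q\otimes_\A\Lambda^k_\A\E$, the element
$\phi\cdot a_1\cdots a_p$ equals $(-1)^p\phi(a_1,\ldots,a_p)$ if $q=p$, and
vanishes if $q<p$.
\end{lemma}

\begin{proof}
For an $\A$-linear map $\alpha:\Der(\A)\to\A$ and $P\in\Sy^p$, put
\[
(i_\alpha P)(a_1,\ldots,a_{p-1})=\alpha\bigl(P(a_1,\ldots,a_{p-1},\,\cdot\,)\bigr),
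\]
with $i_\alpha=0$ on $\A$. This sends $X_1\vee\cdots\vee X_p$ to the sum of
the products in which one $X_j$ is replaced by $\alpha(X_j)$. So $i_\alpha$ is
an $\A$-linear derivation of $\Sy^\bullet$. Let $j_x$ be the $\A$-linear odd
right derivation of $\Lambda^\bullet_\A\E$ with $j_xy=\SP{y,x}$. Extend both
to $\Ro$, acting on the respective factor, and set
\[
\phi\cdot a=-i_{da}\phi,\qquad
\phi\cdot x=j_x\phi-\sum_i(i_{\alpha_i}\phi)\wedge e_i,
\]
where $da(X)=X(a)$ and $\alpha_i(X)=\SP{\nabla_Xx,e^i}$. These are right
derivations with the stated values, so the product is equivariant. The
relations \eqref{eq:contr} concern graded commutators of derivations and can
be checked on generators. For degree reasons the only one to check is
$X\cdot x\cdot y+X\cdot y\cdot x=X\cdot\SP{x,y}$, which says that $\nabla$ is
metric. The last assertion holds because $i_{da}$ inserts $a$ as an argument.
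\end{proof}

\section{Symbol Calculus and Deformation Theory}
\label{sec:symbol}

A third application of the universal property gives the symbol calculus.

\begin{proposition}\label{prop:J}
There is a unique equivariant map $\J:\Ro\to\C$ of degree $0$ that is the
identity on $\A$. It is a homomorphism of $\A$-algebras with $\J(x)=x$ and
$\J(X)=-\nabla_X$.
\end{proposition}

\begin{proof}
Take $\eps=\mathrm{id}_\A$. Conditions \eqref{eq:U1} and \eqref{eq:U2} follow
from Lemma~\ref{lem:roth}, and the values on $x$ and $X$ from \eqref{eq:ext}.
The two maps $\J(\phi\wedge\psi)$ and $\J(\phi)\wedge\J(\psi)$ are equivariant
on $\Ro\otimes\Ro$ and agree in degree $0$, so they are equal.
\end{proof}

Give $\Lambda^k_\A\E$ the inner product
$\SP{y_1\wedge\cdots\wedge y_k,x_1\wedge\cdots\wedge x_k}=\det\SP{y_i,x_j}$,
which is again strongly non-degenerate. By \eqref{eq:ext},
\begin{equation}\label{eq:Jforms}
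\J(\xi)(x_1,\ldots,x_k)=(-1)^{k(k-1)/2}\SP{\xi,x_1\wedge\cdots\wedge x_k},
\qquad\xi\in\Lambda^k_\A\E.
\end{equation}
Thus $\J$ maps $\Lambda^k_\A\E$ isomorphically onto the alternating
$\A$-multilinear $k$-forms. By \eqref{eq:cochain}, these are exactly the
cochains $C\in\C^k$ with $C\cdot a=0$ for all $a$.

\begin{lemma}\label{lem:symbol}
The map $\J$ is injective. It is surjective in degree $r$ if
$\Sy^p=\SDer^p(\A)$ for all $p\le r/2$, and in particular if $r\le3$.
\end{lemma}

\begin{proof}
Let $\phi=\phi_0+\cdots+\phi_p$ with
$\phi_q\in\Sy^q\otimes_\A\Lambda^{r-2q}_\A\E$. Equivariance and
Lemma~\ref{lem:roth} give
\begin{equation}\label{eq:lead}
\J(\phi)\cdot a_1\cdots a_p=(-1)^p\J\bigl(\phi_p(a_1,\ldots,a_p)\bigr).
\end{equation}
If $\phi_p\ne0$, the right side is nonzero for some $a_1,\ldots,a_p$. This
proves injectivity.

For surjectivity we show, by induction on $p\le r/2$, that $C\in\C^r$ lies in
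the image if $C\cdot a_1\cdots a_{p+1}=0$ for all $a_j$. For
$p=\lfloor r/2\rfloor$ this covers all of $\C^r$. The cochain
$C\cdot a_1\cdots a_p$ is annihilated by $\A$, so it lies in
$\J(\Lambda^{r-2p}_\A\E)$. It is symmetric in the $a_j$ and a derivation in the
last of them, hence in each. By \eqref{eq:coeff} and the hypothesis, it equals
$(-1)^p\J(\phi(a_1,\ldots,a_p))$ for some
$\phi\in\Sy^p\otimes_\A\Lambda^{r-2p}_\A\E$. Then
$(C-\J(\phi))\cdot a_1\cdots a_p=0$ by \eqref{eq:lead}. So $C-\J(\phi)$ is zero
if $p=0$, and lies in the image by induction otherwise.
\end{proof}

Let $\hat\C=\hat\C^\bullet(\E)$ be the subalgebra of $(\C,\wedge)$ generated
by $\A$, $\E$ and $\C^2$. The curvature $[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$
is an element of $\C^2$ with zero symbol, so there is a unique
$\varrho(X,Y)\in\Lambda^2_\A\E$ with
\[
\SP{\varrho(X,Y),x\wedge y}=\SP{([\nabla_X,\nabla_Y]-\nabla_{[X,Y]})x,y}.
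\]

\begin{theorem}\label{thm:iso}
The algebra $\Ro$ has a unique graded Poisson bracket of degree $-2$ with
\begin{gather*}
\{a,b\}=\{a,x\}=0,\qquad\{x,y\}=\SP{x,y},\qquad\{X,a\}=-X(a),\\
\{X,x\}=-\nabla_Xx,\qquad\{X,Y\}=-[X,Y]-\varrho(X,Y).
\end{gather*}
The subalgebra $\hat\C$ is closed under the bracket, and $\J:\Ro\to\hat\C$ is
an isomorphism of graded Poisson algebras. Moreover, $\hat\C^r=\C^r$ for
$r\le3$, and $\hat\C=\C$ if $\Sy^\bullet=\SDer^\bullet(\A)$.
\end{theorem}

\begin{proof}
The algebra $\Ro$ is generated in degrees at most two, and $\J$ is bijective
in these degrees. So the image of $\J$ is $\hat\C$, and
Lemma~\ref{lem:symbol} gives the last sentence. Brackets of elements of degree
at most two have degree at most two, so $\hat\C$ is closed under the bracket
by the Leibniz rule. Define $\{\phi,\psi\}=\J^{-1}[\J(\phi),\J(\psi)]$. Then
$\{\phi,u\}=\phi\cdot u$ for $u$ in $\A$ or $\E$, which gives all the listed
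values but the last. By \eqref{eq:Jforms} the curvature is
$-\J(\varrho(X,Y))$, and therefore
\[
[\J(X),\J(Y)]=[\nabla_X,\nabla_Y]=\J\bigl(-[X,Y]-\varrho(X,Y)\bigr).
\]
Uniqueness follows from the Leibniz rule.
\end{proof}

\begin{remark}
The algebra $\hat\C$ does not involve $\nabla$. If $\J'$ belongs to a second
metric connection, then $\J'^{-1}\J$ is a Poisson isomorphism between the two
Rothstein brackets.
\end{remark}

Let $m$ be a Courant structure. A \emph{formal deformation} of $m$ is a series
$m_t=m+tm_1+\cdots\in\C^3[[t]]$ satisfying \eqref{eq:loday}. For a deformation
\emph{of order $k$}, everything is taken modulo $t^{k+1}$. The deformations
\emph{equivalent} to $m_t$ are $e^{-D_t}m_t(e^{D_t}\cdot,e^{D_t}\cdot)$ with
$D_t\in t\,\C^2[[t]]$. What remains is the standard argument of \cite{NR}.

\begin{theorem}[Deformation theory]\label{thm:def}
Put $\Theta=\J^{-1}(m)$, $\delta_m=[m,\cdot]$ and
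$\delta_\Theta=\{\Theta,\cdot\}$. Then
$\J:(\Ro,\delta_\Theta)\to(\hat\C,\delta_m)$ is an isomorphism of differential
graded Poisson algebras. It identifies the formal deformations of $m$ with the
series $\Theta_t\in\Theta+t\Ro^3[[t]]$ satisfying $\{\Theta_t,\Theta_t\}=0$,
and equivalence with the action of $\exp\{\cdot,\phi_t\}$ for
$\phi_t\in t\Ro^2[[t]]$. The common cohomology $H^\bullet$ has the following
meaning.
\begin{enumerate}
\item[(i)] $H^2$ is the space of derivations of $m$ in $\C^2$ modulo the inner
  derivations $m(x,\cdot)$.
\item[(ii)] $H^3$ classifies the deformations of order one up to equivalence.
\item[(iii)] A deformation of order $k$ extends to order $k+1$ if and only if
  the cocycle $o=\sum_{i=1}^k[m_i,m_{k+1-i}]$ has zero class in $H^4$.
\end{enumerate}
The map $H^r\to H^r(\C,\delta_m)$ is bijective for $r\le3$ and injective for
$r=4$.
\end{theorem}

\begin{proof}
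The Jacobi identity and $[m,m]=0$ give $\delta_m^2=0$. By \eqref{eq:mm},
deformations are the solutions of $[m_t,m_t]=0$. By \eqref{eq:mD}, the
equivalence defined by $D_t$ is $\exp[\cdot,D_t]$. Since $\hat\C^r=\C^r$ for
$r\le3$, all these data lie in $\hat\C$, and Theorem~\ref{thm:iso} transfers
them to $\Ro$. The same equality proves the last sentence.

Statement (i) is \eqref{eq:mD} together with $\delta_mx=m(x,\cdot)$. At order
one the equation is $\delta_mm_1=0$, and an equivalence $D_t=tD_1+\cdots$ adds
$\delta_mD_1$ to $m_1$; this is (ii). For (iii), write
$m_t=m+\cdots+t^km_k$, so that $[m_t,m_t]=t^{k+1}o+\cdots$ with
$o\in\hat\C^4$. The coefficient of $t^{k+1}$ in $[m_t,[m_t,m_t]]=0$ gives
$\delta_mo=0$. The series $m_t+t^{k+1}m_{k+1}$ is a deformation of order $k+1$
exactly when $2\delta_mm_{k+1}+o=0$, and $m_{k+1}$ ranges over
$\C^3=\hat\C^3$.
\end{proof}

\section{A Star Product for the Rothstein Algebra}
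\label{sec:star}

The proof of the main result is now complete. Keller and Waldmann also
quantize $\Ro$ by Fedosov's method when $\Der(\A)$ is finitely generated and
projective \cite[Theorem 6.15]{KW}. We add a short proof that a star product
exists under this hypothesis, based on the injectivity of $\J$. The filtration
is modelled on that of Gr\"utzmann, Michel and Xu \cite{GMX} for spinor
differential operators. We do not compare the product with Fedosov's, and we
do not treat the quantization of individual Courant structures.

\begin{theorem}
If $\Der(\A)$ is finitely generated and projective, then $\Ro[[\lambda]]$ has
an associative product $\phi\star\psi=\sum_{k\ge0}\lambda^kB_k(\phi,\psi)$ such
that, for $\phi\in\Ro^r$ and $\psi\in\Ro^s$,
\[
B_k(\phi,\psi)\in\Ro^{r+s-2k},\quad B_0(\phi,\psi)=\phi\wedge\psi,\quad
B_1(\phi,\psi)-(-1)^{rs}B_1(\psi,\phi)=\{\phi,\psi\}.
\]
\end{theorem}

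\begin{proof}
We first represent the cochains $u,v$ of degree at most two by operators
$\bar u,\bar v$ with
\begin{equation}\label{eq:ops}
\bar u\bar v-(-1)^{|u||v|}\bar v\bar u=\overline{[u,v]},\qquad
\bar a\bar u=\overline{au},\qquad
\bar x\bar y=\overline{x\wedge y}+\tfrac12\overline{\SP{x,y}}.
\end{equation}
Let $\mm$ be a maximal ideal of $\A$. Derivations and elements of $\C^2$
extend to $\A_\mm$ and $\E_\mm$ by the quotient rule. Over a local ring
containing $\frac12$, a symmetric inner product space has an orthogonal basis
\cite[Chapter I, \S3]{MH}. Choose one, $(f_i)$, for $\E_\mm$. The elements
$c_i=\SP{f_i,f_i}$ are units, and $\nabla^0_Xf_i=\frac{X(c_i)}{2c_i}f_i$
defines a flat metric connection. It extends by derivations to the Clifford
algebra $K_\mm$ of $\E_\mm$, with relations $xy+yx=\SP{x,y}$.

The $\A_\mm$-span $L$ of the $f_if_j$ with $i<j$ is stable under commutators
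and under $\nabla^0$. Every skew $\A_\mm$-linear endomorphism of $\E_\mm$ has
the form $z\mapsto\gamma z-z\gamma$ for a unique $\gamma\in L$. Let $\gamma_D$
belong in this way to $D-\nabla^0_{\sigma_D}$, for $D\in\C^2$. Let $a$, $x$ and
$\gamma_D$ act on $K_\mm$ by left multiplication, and put
$\bar D=\nabla^0_{\sigma_D}+\gamma_D$. Then $[\bar D,\bar x]=\overline{Dx}$ and
$[\bar D,\bar a]=\overline{\sigma_Da}$. By flatness,
$[\bar D,\bar D']=\nabla^0_{[\sigma_D,\sigma_{D'}]}+\gamma$ with $\gamma\in L$,
and taking commutators with $\E_\mm$ shows $\gamma=\gamma_{[D,D']}$. Together
with $\gamma_{aD}=a\gamma_D$ and $\gamma_{x\wedge y}=\frac12(xy-yx)$, this
proves \eqref{eq:ops}. We let all these operators act on $\prod_\mm K_\mm$, so
that $a\mapsto\bar a$ is injective.

Let $U_n$ be the span of the products $\bar u_1\cdots\bar u_l$ of total degree
$n,n-2,n-4,\ldots$. By \eqref{eq:ops}, the algebra
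$G=\bigoplus_nU_n/U_{n-2}$ is graded commutative with $G^0=\A$, and the graded
commutator induces a Poisson bracket of degree $-2$ on it. By
Remark~\ref{rem:smooth}, $\Ro$ is the free graded commutative $\A$-algebra on
$\E$ and $\Der(\A)$. So \eqref{eq:ops} gives a surjective homomorphism
$\pi:\Ro\to G$ that sends each $\phi$ of degree at most two to the class of
$\overline{\J(\phi)}$. It preserves brackets, since it does so on generators.
If $\phi\in\Ro^r$ and $\pi(\phi)=0$, then $\pi$ also annihilates
\[
\{\cdots\{\phi,x_1\},\ldots,x_r\}=\J(\phi)(x_1,\ldots,x_r)\in\A .
\]
Hence $\J(\phi)=0$, so $\phi=0$. Thus $\pi$ is a Poisson isomorphism.

Each $\Ro^n$ is projective, so $\pi$ lifts to $\A$-linear maps
$Q:\Ro^n\to U_n$, and $U_n=\bigoplus_{k\ge0}Q(\Ro^{n-2k})$. Define
$B_k(\phi,\psi)\in\Ro^{r+s-2k}$ by $Q(\phi)Q(\psi)=\sum_kQ(B_k(\phi,\psi))$.
Associativity of $\star$ follows from that of composition by comparing
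components. The formulas for $B_0$ and $B_1$ say that $\pi$ preserves the
product and the bracket.
\end{proof}

\end{document}
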